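\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Notation}[thm]{Notation}
\newtheorem{Construction}[thm]{Construction}
\newtheorem{Example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the birational geometry of the iterated secant blow-ups of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g\geq 2$, embedded in projective space by a complete linear system of degree $e$. Blowing up $C$ and then its secant varieties, one after the other, yields a tower of smooth varieties introduced by Bertram. We prove that the $m$-th variety of the tower is a Mori dream space as soon as $e\geq 4g+2m-4$. Its Cox ring is the normalization of the algebra generated by the exceptional divisors, by minors of multiplication maps and by generalized theta functions. We also determine its effective, nef and movable cones. The result includes infinitely many varieties whose anticanonical class is not pseudo-effective.
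\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The \textit{$k$-th secant variety} $\Sigma_k$ of a smooth curve $C\subset\P^N$ is the union of the linear spans of the effective divisors of degree $k$ on $C$. Suppose that $C$ has genus $g\geq 2$ and is embedded by the complete linear system of a line bundle of degree $e=d+2g-2$, with $d\geq 3$. A. Bertram \cite{Be92} proved that blowing up $\Sigma_1=C$, and then the strict transforms of $\Sigma_2,\dots,\Sigma_w$, where $w=\lfloor\frac{d-1}{2}\rfloor$, gives a tower of smooth varieties
$$X_w\rightarrow\dots\rightarrow X_1\rightarrow X_0=\P^N.$$
He also showed that $X_w$ maps to a moduli space of rank two vector bundles on $C$.

A smooth projective variety with free finitely generated Picard group is a \textit{Mori dream space} if and only if its Cox ring is finitely generated \cite[Proposition 2.9]{HK00}. M. Thaddeus \cite{Th94} constructed the flips of $X_1$ as moduli spaces of stable pairs, and it follows from his work that $X_1$ is a Mori dream space when $d\geq 2g$. Bertram \cite{Be97} then used $X_w$ to interpret these flips in the log minimal model program.

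We ask whether the higher varieties $X_m$ are Mori dream spaces as well. A log pair in the spirit of \cite{Be97}, together with \cite{BCHM10}, gives a positive answer when $d>2m(g-1)$, see Proposition \ref{logFano}. For $d$ large this accounts only for a fraction $\frac{1}{g-1}$ of the tower, and to our knowledge nothing was known beyond it. Our main result replaces the product of $m$ and $g$ by their sum. We write $H$ for the pull-back of a hyperplane and $E_1,\dots,E_m$ for the exceptional divisors of $X_m$.

\begin{thm}\label{main}
Let $m\geq 1$ and assume that $d\geq 2g+2m-2$, that is $e\geq 4g+2m-4$. Then $X_m$ is a Mori dream space. Its Cox ring is the normalization of the subalgebra generated by the canonical sections of $E_1,\dots,E_m$ and by the spaces of minors and of theta functions in Notation \ref{spaces}.
\end{thm}

From these generators we obtain the cones of divisors. They show that the additional cases are out of reach of the finite generation theorem for varieties of Fano type.

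\begin{thm}\label{main2}
Under the same assumption, set
$$D_k=kH-\sum_{i<k}(k-i)E_i\quad (1\leq k\leq m+1),\qquad \Theta=dH-\sum_{i=1}^m(d-2i)E_i.$$
Then $\Eff(X_m)=\langle E_1,\dots,E_m,\Theta\rangle$, $\Nef(X_m)=\langle D_1,\dots,D_{m+1}\rangle$, and
$$\Mov(X_m)=\bigcap_{i=1}^m\left\langle D_1,\dots,D_m,\ \Theta,\ E_j\ (j\neq i)\right\rangle .$$
Furthermore, $X_m$ is of Fano type if and only if $d>2m(g-1)$, and $-K_{X_m}$ is pseudo-effective if and only if $d\geq 2m(g-1)$.
\end{thm}

These results do not settle the question for the whole tower. For $g=2$ every $X_m$ is covered by Proposition \ref{logFano}. For $g\geq 3$ we leave open at most the last $g-2$ steps if $d$ is even, and at most the last $g-1$ steps if $d$ is odd.

The shape of the generators is the one found by M. Brion \cite{Br07} for wonderful varieties, whose Cox rings are generated by the boundary divisors and by the sections of the extremal nef classes. On $X_m$ there is no group action to exploit. Instead, we compare a candidate subalgebra with the Cox ring after inverting the exceptional divisors, and then we study it in codimension one. Tests of this kind are known in the computation of Cox rings, see for instance \cite{BHK15}. Here the test is carried out by attaching a piecewise linear function to each valuation.

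\subsection*{Organization of the paper}
We work over $\mathbb C$. Section \ref{sec1} collects the results of Bertram and Raynaud that we need. In Section \ref{sec2} we construct a basis of semi-ample divisors on $X_w$ and the curves that they contract. Theorem \ref{main} is proved in Section \ref{sec3}, and Theorem \ref{main2} in Section \ref{sec4}.

\section{Secant varieties and spaces of extensions}\label{sec1}
Let $\Lambda$ be a line bundle of degree $d\geq 1$ on $C$. The values $d=1,2$ are allowed for the sake of induction. Set
$$L=K_C\otimes\Lambda,\qquad N=d+g-2,\qquad w=\left\lfloor\tfrac{d-1}{2}\right\rfloor,$$
and let $\P_L\cong\P^N$ be the space of lines in $H^0(L)^*$. For an effective divisor $Z$ on $C$, let $\langle Z\rangle\subset\P_L$ be the linear space cut out by $H^0(L(-Z))$. Divisors of degree less than $d$ impose independent conditions on $H^0(L)$. For $1\leq k\leq w$ the variety $\Sigma_k=\bigcup_{\deg Z=k}\langle Z\rangle$ is irreducible of dimension $2k-1$, so its codimension is $d+g-1-2k\geq 2$. We put $\Sigma_0=\emptyset$.

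By Serre duality $H^0(L)^*=\Ext^1(\Lambda,\cO_C)$. Hence a point $\xi\in\P_L$ defines a non-split extension
\begin{equation}\label{ext}
0\rightarrow\cO_C\rightarrow F_\xi\rightarrow\Lambda\rightarrow 0,
\end{equation}
and the inclusion $\Lambda(-Z)\subset\Lambda$ lifts to $F_\xi$ if and only if $\xi\in\langle Z\rangle$. In particular $F_\xi$ is semistable if and only if $\xi\notin\Sigma_w$. Let $M_\Lambda$ be the moduli space of semistable rank two bundles with determinant $\Lambda$. It is projective of dimension $3g-3$.

\begin{Construction}\label{tower}
Set $X_0=\P_L$. For $k=1,\dots,w$ let $X_k$ be the blow-up of $X_{k-1}$ along the strict transform of $\Sigma_k$. We write $E_k$ for its exceptional divisor and for the later strict transforms of this divisor. We put $X=X(L)=X_w$, and we denote by $\sigma:X\rightarrow\P_L$ the composition of the blow-ups.
\end{Construction}

The following is contained in \cite[Theorem 1 and Sections 1--3]{Be92}.

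\begin{thm}[Bertram]\label{bertram}
The centers in Construction \ref{tower} are smooth, and $E_1+\dots+E_w$ has simple normal crossings. The map $\xi\mapsto F_\xi$ extends to a morphism $\Phi:X\rightarrow M_\Lambda$. Moreover, let $1\leq k\leq w$ and $\xi\in\Sigma_k\setminus\Sigma_{k-1}$, and let $Z$ be the unique divisor of degree $k$ with $\xi\in\langle Z\rangle$.
\begin{itemize}
\item[(i)] The variety $\Sigma_k$ is smooth at $\xi$, with embedded tangent space $\langle 2Z\rangle$. Thus the fiber of $X_k$ over $\xi$ is $\P_{L(-2Z)}$.
\item[(ii)] The later blow-ups induce on this fiber the tower of $L(-2Z)$. Thus $X':=\sigma^{-1}(\xi)$ is $X(L(-2Z))$, and $E_{k+j}$ restricts to its $j$-th exceptional divisor $E'_j$.
\item[(iii)] The restriction of $\Phi$ to $X'$ is the morphism $\Phi':X'\rightarrow M_{\Lambda(-2Z)}$, followed by the isomorphism $M_{\Lambda(-2Z)}\cong M_\Lambda$ given by tensoring with $\cO_C(Z)$.
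\end{itemize}
\end{thm}

A prime will always mark the objects attached to such a fiber. Note that $d'=d-2k$ and $w'=w-k$. We will also use \cite[Proposition 1.6.2]{Ra82}.

\begin{thm}[Raynaud]\label{raynaud}
Let $F$ be a semistable rank two bundle on $C$ with $\chi(F)\leq 0$. Then $H^0(F\otimes\alpha)=0$ for a general $\alpha\in\Pic^0(C)$.
\end{thm}

\section{Divisors and curves on the secant blow-ups}\label{sec2}
The group $\Pic(X)$ is freely generated by $H,E_1,\dots,E_w$. For $x\in[0,\frac d2]$ we define
$$D_x=xH-\sum_{i<x}(x-i)E_i .$$
The elements of $\cS=\{1,\dots,w,\frac d2\}$ will be called \textit{nodes}. The classes $D_x$ with $x\in\cS$ form a basis of $\Pic(X)_{\mathbb Q}$. The map $x\mapsto D_x$ is piecewise linear, $D_0=0$, and the slope drops by $E_i$ at $x=i$. That is, if $i^+$ is the node following $i$, then
\begin{equation}\label{slope}
E_i=(D_i-D_{i-1})-\frac{D_{i^+}-D_i}{i^+-i},\qquad 1\leq i\leq w.
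\end{equation}
On a fiber $X'$ over a point of $\Sigma_k\setminus\Sigma_{k-1}$ the classes $H,E_1,\dots,E_{k-1}$ are trivial, and $E_k$ restricts to $-H'$. By Theorem \ref{bertram} we get
\begin{equation}\label{restr}
D_x|_{X'}=0\ \text{ if } x\leq k,\qquad D_x|_{X'}=D'_{x-k}\ \text{ if } x\geq k.
\end{equation}

We first produce sections of $D_1,\dots,D_w$ from the matrices of linear forms studied in \cite{EKS88}. Let $1\leq x\leq w$ be an integer, and let $B$ be a general line bundle of degree $g+x-1$. Then $h^0(B)=x$ and $h^0(L\otimes B^{-1})=d-x$. The multiplication map
$$H^0(B)\otimes H^0(L\otimes B^{-1})\rightarrow H^0(L)$$
is an $x\times(d-x)$ matrix $\mu_B$ of linear forms on $\P_L$. It has rank at most $i$ on $\Sigma_i$, so its maximal minors vanish to order at least $x-i$ along $\Sigma_i$. Therefore they define sections of $D_x$.

\begin{Proposition}\label{minors}
Let $1\leq x\leq w$ be an integer and $p\in X$. For a general $B\in\Pic^{g+x-1}(C)$, the sections of $D_x$ defined by the maximal minors of $\mu_B$ do not all vanish at $p$.
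\end{Proposition}
\begin{proof}
We argue by induction on $x$, for all $L$ at once. Let $\xi=\sigma(p)$.

Assume first that $\xi\notin\Sigma_{x-1}$, which is automatic for $x=1$. Then $p\notin E_i$ for $i<x$, and we must show that $\mu_B(\xi):H^0(B)\rightarrow H^0(L\otimes B^{-1})^*$ is injective. This map is the coboundary of (\ref{ext}) tensored with $B\otimes\Lambda^{-1}$. So it is enough to prove that $F=F_\xi\otimes B\otimes\Lambda^{-1}$ has no sections.

We have $\chi(F)=2x-d<0$, so Theorem \ref{raynaud} applies if $F_\xi$ is semistable. Otherwise $F_\xi$ has a line subbundle of degree greater than $\frac d2$. It is of the form $\Lambda(-Z)$ with $\xi\in\langle Z\rangle$, and hence $\deg Z\geq x$. Both this subbundle and the quotient then have degree at most $d-x$. Thus $F$ is an extension of two line bundles of degree at most $g-1$, and neither has sections when $B$ is general.

Now let $\xi\in\Sigma_k\setminus\Sigma_{k-1}$ with $k<x$, and let $Z$ be as in Theorem \ref{bertram}. The line bundles $B(-Z)$ and $L\otimes B^{-1}(-Z)$ are general of degree at least $g$, so they are non-special. Hence the sections of $B$ and of $L\otimes B^{-1}$ surject onto their restrictions to $Z$.

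The functional $\xi$ factors through $L|_Z$, and through no proper subdivisor of $Z$. The pairing that it induces between $B|_Z$ and $(L\otimes B^{-1})|_Z$ is therefore perfect. So $\mu_B(\xi)$ has rank $k$, and its two kernels are $H^0(B(-Z))$ and $H^0(L\otimes B^{-1}(-Z))$. In adapted bases
$$\mu_B=\begin{pmatrix}\mu_{11}&\mu_{12}\\ \mu_{21}&\mu_{22}\end{pmatrix},$$
where $\mu_{11}(\xi)$ is an invertible $k\times k$ matrix and the other blocks vanish at $\xi$. The block $\mu_{22}$ is the matrix $\mu'_{B(-Z)}$ attached to $L(-2Z)$.

Near $\xi$, the maximal minors of $\mu_B$ generate the same ideal as those of $Q=\mu_{22}-\mu_{21}\mu_{11}^{-1}\mu_{12}$. The matrix $Q$ vanishes on $\Sigma_k$, and its linear part at $\xi$ is $\mu_{22}$. By Theorem \ref{bertram}(i), dividing the pull-back of $Q$ by the equation of $E_k$ and restricting to $X'$ gives $\mu'_{B(-Z)}$. By Theorem \ref{bertram}(ii), our sections of $D_x$ then have the same common zeros on $X'$ as the sections of $D'_{x-k}$ defined by $\mu'_{B(-Z)}$. Since $1\leq x-k\leq w'$ and $B(-Z)$ is general, we conclude by induction.
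\end{proof}

Next we treat the last node. Let $G$ be a rank two bundle on $C$ with $\chi(G)=-d$, so that $\chi(F_\xi\otimes G)=0$. By \cite{DN89} there is an ample line bundle $\theta$ on $M_\Lambda$ whose pull-back to the base of a family $\mathcal F$ of semistable bundles is $\det R\Gamma(C,\mathcal F\otimes G)^{-1}$. It is the ample generator of $\Pic(M_\Lambda)$ if $d$ is odd, and its square if $d$ is even. In particular it is preserved by the isomorphisms in Theorem \ref{bertram}(iii). The following formula goes back to \cite{Be92}, and we include the short proof.

\begin{Proposition}\label{theta}
We have $\Phi^*\theta=2D_{d/2}=dH-\sum_{i=1}^w(d-2i)E_i$.
\end{Proposition}
\begin{proof}
On $\P_L\times C$ there is a universal extension $\mathcal F$ of $\Lambda$ by $\cO_{\P_L}(1)$, and $\det R\Gamma(C,\mathcal F\otimes G)=\cO_{\P_L}(\chi(G))$. Hence $\Phi^*\theta=dH-\sum n_iE_i$ for some integers $n_i$. On a fiber over $\Sigma_k\setminus\Sigma_{k-1}$ the coefficient of $H'$ is $n_k$. By Theorem \ref{bertram}(iii) and the same computation for $L(-2Z)$, this coefficient equals $d-2k$.
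\end{proof}

\begin{Notation}\label{spaces}
For $x=1,\dots,w$ let $V_x\subset H^0(X,D_x)$ be spanned by the maximal minors of the matrices $\mu_B$. Fix $n_0>0$ such that $\theta^{n_0}$ is globally generated, and set $V_{d/2}=\Phi^*H^0(M_\Lambda,\theta^{n_0})$. For every node $x$, the space $V_x$ is a base point free system of sections of a positive multiple of $D_x$. In particular $V_1=H^0(L)$ when $w\geq 1$. We denote by $t_i$ the canonical section of $E_i$.
\end{Notation}

We now find curves contracted by several of these systems at once. We use the convention $E_0=E_{d/2}=E_\infty=X$.

\begin{Lemma}\label{curves}
Let $a\in\{0,\dots,w\}$ and $b\in\cS\cup\{\infty\}$ be such that the interval $(a,b)$ contains a node. If $b=\frac d2$, assume that $d-2a\geq 2g$. Let $p\in E_a\cap E_b$ be a point lying on no $E_i$ with $1\leq i<a$. Then there is an irreducible curve $\Gamma\subset E_a\cap E_b$ through $p$ such that $D_x\cdot\Gamma=0$ for every node $x\notin(a,b)$.
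\end{Lemma}
\begin{proof}
If $a>0$, the point $p$ lies in a fiber $X'\subset E_a$ over $\Sigma_a\setminus\Sigma_{a-1}$. By (\ref{restr}) we may replace $(X,d,a,b)$ with $(X',d-2a,0,b-a)$. So we assume that $a=0$.

If $b=\infty$ there is no condition, and $\dim X=d+g-2\geq 1$. If $b=\frac d2$, then $\dim X=d+g-2>3g-3$. Thus $p$ lies on a curve contracted by $\Phi$, and Proposition \ref{theta} applies.

It remains to consider $2\leq b\leq w$. Choose $n$ such that all the $nD_x$ with $x\in\cS$ are integral and base point free. Let $\psi$ be the product of the morphisms given by $|nD_x|$ for the nodes $x\geq b$. The divisor $E_b$ is irreducible. By semicontinuity of fiber dimension it suffices to show that $\psi|_{E_b}$ is not generically finite.

Let $Z=z_1+\dots+z_b$ be reduced, and let $\epsilon_j\in H^0(L)^*$ represent $z_j$. For $c\in(\mathbb C^*)^b$ the point $\xi(c)=\sum c_j\epsilon_j$ lies in $\Sigma_b\setminus\Sigma_{b-1}$. Let $\eta\in H^0(L)^*$ be general. The arc $s\mapsto\xi(c)+s\eta$ lifts to $X$. At $s=0$ it meets $E_b$ transversally, at a point $p(c)$ that lies on no other $E_i$. As $Z$, $c$ and $\eta$ vary, these points are dense in $E_b$.

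A section of $nD_x$, with $x\geq b$, is given by a form $f$ of degree $nx$ with multiplicity at least $n(x-1)$ at each $z_j$. Hence $f(\xi(c)+s\eta)$ has degree at most $n$ in each $c_j$. Since it is homogeneous of degree $nx$ in $(c,s)$, we can write
$$f(\xi(c)+s\eta)=s^{n(x-b)}(c_1\cdots c_b)^n\,\lambda(f)+O\big(s^{n(x-b)+1}\big),$$
where $\lambda(f)$ does not depend on $c$. Up to a non-zero factor independent of $f$, the value of the section at $p(c)$ is the coefficient of $s^{n(x-b)}$. Therefore $\psi(p(c))$ does not depend on $c$. The points $p(c)$ form a set of dimension $b-1\geq 1$, and the claim follows.
\end{proof}

\section{On the Cox ring}\label{sec3}
From now on $m\geq 1$ and $d\geq 2g+2m-2$. In particular $d\geq 2m+2$, so $m\leq w$. We work on the top variety $X$, where all the $D_x$ are semi-ample, and we discard the divisors that do not belong to $X_m$ by inverting them. Consider the $\Pic(X)$-graded normal domain
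$$R=\Cox(X)[t_{m+1}^{-1},\dots,t_w^{-1}].$$
Let $A\subset R$ be the subalgebra generated by the spaces $V_x$ with $x\in\cS$, by $t_1,\dots,t_w$, and by $t_{m+1}^{-1},\dots,t_w^{-1}$.

\begin{thm}\label{normalization}
The ring $R$ is the normalization $\overline A$ of $A$.
\end{thm}
\begin{proof}
Set $t=t_1\cdots t_m$. The complement of the exceptional divisors in $X$ is $\P_L\setminus\Sigma_w$, and $\Sigma_w$ has codimension at least two. Hence
$$R[t^{-1}]=\big(\Sym H^0(L)\big)[t_1^{\pm1},\dots,t_w^{\pm1}]=A[t^{-1}].$$
So $A$ and $R$ have the same fraction field. The ring $\overline A\subset R$ is a finitely generated graded normal domain of dimension $N+w+1$.

Let $\mathfrak p\subset\overline A$ be a prime of height one, and $v$ its valuation. We must show that $v\geq 0$ on $R$. This is clear if $t\notin\mathfrak p$. We may thus assume that $\mathfrak p$ is minimal over $t$, and hence homogeneous.

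\medskip
\textit{Step 1: the linear form attached to $v$.} The non-zero homogeneous elements of the fraction field of $R$ are the rational sections of line bundles on $X$. The restriction of $v$ to $\mathbb C(X)$ is a possibly trivial valuation. Let $Y\subset X$ be the closure of its center.

For $D\in\Pic(X)$ choose a rational section $s_D$ generating $\cO_X(D)$ at the generic point of $Y$, and set $\ell(D)=v(s_D)$. This is independent of the choice and additive in $D$. We extend it to a linear form on $\Pic(X)_{\mathbb R}$. For a non-zero $f\in H^0(X,D)$ we have
\begin{equation}\label{ineq}
v(f)\geq\ell(D),\quad\text{with equality if and only if } f|_Y\neq0 .
\end{equation}
Note that $v(t_i)=0$ for $i>m$, since these elements are units of $A$. So if $\ell=0$, then $v\geq0$ on $R$. We assume that $\ell\neq 0$ and derive a contradiction.

\medskip
\textit{Step 2: a piecewise linear function.} Put $\varphi(x)=\ell(D_x)$ for $x\in[0,\frac d2]$. Each $V_x$ is base point free and contained in $A$, so (\ref{ineq}) gives $\varphi\geq0$. Moreover $\varphi(0)=0$, and by (\ref{slope}) the slope of $\varphi$ drops by $\ell(E_i)$ at $i$. Let
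$$J=\{x\in\cS\ :\ \varphi(x)>0\}.$$
This set is non-empty, because the $D_x$ form a basis. Let $\kappa\geq1$ be the number of maximal runs of consecutive nodes in $J$. Let $I$ be the set of those $i\in\{1,\dots,w\}\setminus J$ that are adjacent to a node of $J$. We record four facts.
\begin{itemize}
\item[(a)] If $x\in J$, then $V_x\subset\mathfrak p$, by (\ref{ineq}).
\item[(b)] Every run not containing $\frac d2$ contains an index $c$ with $t_c\in\mathfrak p$, and then $c\leq m$. Indeed $\varphi$ is positive on the run and vanishes on both sides of it. So its slope drops strictly at some node $c$ of the run, and $v(t_c)\geq\ell(E_c)>0$.
\item[(c)] If $i\in I$, then $Y\subset E_i$. Indeed $\varphi(i)=0$ and $\varphi$ is positive at an adjacent node, so $\ell(E_i)<0\leq v(t_i)$, and (\ref{ineq}) applies. Since the $E_i$ have simple normal crossings, $\dim Y\leq N-|I|$.
\item[(d)] If $i\in\{1,\dots,w\}\setminus(I\cup J)$, then by (\ref{slope}) the class $E_i$ lies in the span $W$ of the $D_x$ with $x\in\cS\setminus J$.
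\end{itemize}
The space $W$ has dimension $w+1-|J|$, and $\ell$ vanishes on it.

\medskip
\textit{Step 3: a dimension count.} Let $A_0\subset A$ be generated by the $V_x$ with $x\notin J$ and by the $t_i$ with $i\notin I\cup J$. By (d) all its degrees lie in $W$. By (\ref{ineq}), a homogeneous element of $A_0$ belongs to $\mathfrak p$ if and only if it vanishes on $Y$.

Let $K_0\subset\mathbb C(Y)$ be the field of the restrictions $(f/h)|_Y$, where $f,h\in A_0$ are homogeneous of the same degree and $h|_Y\neq0$. This is the field of degree zero fractions of the graded domain $A_0/(\mathfrak p\cap A_0)$. Therefore
$$\trdeg A_0/(\mathfrak p\cap A_0)\leq\trdeg K_0+w+1-|J| .$$
By (a), the fraction field of $A/(\mathfrak p\cap A)$ is generated over this domain by the images of the $t_i$ with $i\in I\cup J$. There is no section $t_{d/2}$, so by (b) at most $|I|+|J|-\kappa$ of these images are non-zero. On the other hand $\overline A/\mathfrak p$ is finite over $A/(\mathfrak p\cap A)$ and has dimension $N+w$. Using (c) we get
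$$N+w\ \leq\ \trdeg K_0+|I|+w+1-\kappa\ \leq\ \dim Y+|I|+w+1-\kappa\ \leq\ N+w+1-\kappa .$$
It follows that
\begin{equation}\label{tight}
\kappa=1\qquad\text{and}\qquad\trdeg K_0=\dim Y=N-|I|.
\end{equation}

\medskip
\textit{Step 4: the contradiction.} Since $\kappa=1$, we have $J=\cS\cap(a,b)$ with $a\in\{0,\dots,w\}$ and $b\in\cS\cup\{\infty\}$, and $I=\{a,b\}\cap\{1,\dots,w\}$. By (c) and (\ref{tight}), $Y$ is a connected component of the smooth variety $E_a\cap E_b$. If $b=\frac d2$, then (b) gives $a\leq m-1$, and hence
$$d-2a\geq d-2m+2\geq 2g .$$
So Lemma \ref{curves} applies in every case. Through a general point of $Y$ there passes an irreducible curve $\Gamma\subset Y$ on which all the classes of $W$ have degree zero.

By (\ref{tight}), finitely many elements $f_j/h_j$ of $K_0$ define a quasi-finite morphism on a dense open subset $Y^\circ\subset Y$ where no $h_j$ vanishes. Choose $\Gamma$ meeting $Y^\circ$. Each $h_j|_\Gamma$ is a non-zero section of a line bundle of degree zero, so it vanishes nowhere. Then every $f_j/h_j$ is constant on $\Gamma$, which contradicts quasi-finiteness.
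\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The variety $X\setminus\bigcup_{i>m}E_i$ is an open subset of $X_m$ whose complement has codimension at least two. Hence
$$R=\Cox(X_m)[t_{m+1}^{\pm1},\dots,t_w^{\pm1}].$$
Multiplying $V_x$ by a suitable monomial in $t_{m+1},\dots,t_w$, we regard it as a subspace of $\Cox(X_m)$. Let $A_m\subset\Cox(X_m)$ be generated by these subspaces and by $t_1,\dots,t_m$. Then $A=A_m[t_{m+1}^{\pm1},\dots,t_w^{\pm1}]$. By Theorem \ref{normalization}, $\Cox(X_m)$ is the normalization of $A_m$. In particular it is finitely generated, and $X_m$ is a Mori dream space.
\end{proof}

\section{On the cones of divisors and the anticanonical class}\label{sec4}
We keep the symbol $D_x$ for the push-forward of $D_x$ to $X_m$, so that $\Theta=2D_{d/2}$. The degrees of the generators of $A_m$ are the $E_i$ with $i\leq m$ and positive multiples of the $D_x$ with $x\in\cS$.

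\begin{Proposition}\label{cones}
If $d\geq 2g+2m-2$, the effective, movable and nef cones of $X_m$ are those in Theorem \ref{main2}.
\end{Proposition}
\begin{proof}
In an integral extension of graded domains, the degrees of the two rings span the same cone. So $\Eff(X_m)$ is spanned by the $E_i$ and the $D_x$. The coefficient of $E_i$ in $D_x-\frac xd\Theta$ is $\frac{i(d-2x)}{d}$ if $i\leq x$, and $\frac{x(d-2i)}{d}$ if $i\geq x$. These numbers are non-negative, and the coefficient of $H$ is zero. This gives $\Eff(X_m)$.

The $D_x$ are movable, so a divisorial component of the stable base locus of an effective class is one of the $E_i$. The divisor $E_i$ is not in the stable base locus of $D$ exactly when $D$ lies in the cone of degrees of the domain $\Cox(X_m)/(t_i)$. This domain is finite over the image of $A_m$, in which the $t_j$ with $j\neq i$ and all the spaces $V_x$ are non-zero. On $X_m$ the class $D_x$ is an affine function of $x\in[m,\frac d2]$, so the nodes strictly between $m$ and $\frac d2$ can be omitted. This gives $\Mov(X_m)$.

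Since $d\geq 2m+2$, the integers $1,\dots,m+1$ are nodes. The classes $D_1,\dots,D_{m+1}$ on $X$ are pulled back from $X_m$. Hence they form a basis of $\Pic(X_m)$ consisting of nef classes. For $j\leq m$, Lemma \ref{curves} with $(a,b)=(j-1,j+1)$ gives a curve in $X$ on which $D_j$ is the only class $D_x$, $x\in\cS$, of non-zero degree. Its image in $X_m$ spans the ray dual to $D_j$. A line in a fiber of $X_m\rightarrow X_{m-1}$ spans the ray dual to $D_{m+1}$. This gives $\Nef(X_m)$.
\end{proof}

Recall that a projective variety is \textit{of Fano type} if it carries a klt boundary $\Delta$ such that $-(K+\Delta)$ is ample. Such a variety, if $\mathbb Q$-factorial, is a Mori dream space by \cite[Corollary 1.3.2]{BCHM10}. The first assertion below does not need the standing bound on $d$.

\begin{Proposition}\label{logFano}
Let $1\leq m\leq w$. If $d>2m(g-1)$, then $X_m$ is of Fano type. If $d\geq 2g+2m-2$, then $-K_{X_m}$ is big if and only if $d>2m(g-1)$, and it is pseudo-effective if and only if $d\geq 2m(g-1)$.
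\end{Proposition}
\begin{proof}
The $i$-th center has codimension $d+g-1-2i$. Therefore
\begin{equation}\label{canonical}
\begin{aligned}
-K_X&=(d+g-1)H-\sum_{i=1}^w(d+g-2-2i)E_i\\
&=\frac{d+g-1}{d}\,\Phi^*\theta+\sum_{i=1}^w\Big(1-\frac{2i(g-1)}{d}\Big)E_i .
\end{aligned}
\end{equation}
Replace $\Phi^*\theta$ by $\frac1nT$, with $n\gg0$ and $T\in|n\Phi^*\theta|$ general. We obtain a divisor $\Delta\sim_{\mathbb Q}-K_X$ with simple normal crossing support and all coefficients less than one. Let $\Delta_m$ be its push-forward to $X_m$. Since $K_X+\Delta\sim_{\mathbb Q}0$, this divisor is the pull-back of $K_{X_m}+\Delta_m$.

Assume that $d>2m(g-1)$. Then $E_1,\dots,E_m$ have positive coefficients in $\Delta_m$. So $\Delta_m$ is effective and big, and $(X_m,\Delta_m)$ is klt. Write $\Delta_m\sim_{\mathbb Q}P+P'$ with $P$ ample and $P'$ effective. For small rational $\varepsilon>0$, the boundary $(1-\varepsilon)\Delta_m+\varepsilon P'$ shows that $X_m$ is of Fano type.

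Finally, the push-forward of (\ref{canonical}) expresses $-K_{X_m}$ in the basis $\Theta,E_1,\dots,E_m$. If $d\geq 2g+2m-2$, this basis spans $\Eff(X_m)$ by Proposition \ref{cones}. The remaining assertions follow from the sign of the coefficient of $E_m$.
\end{proof}

The anticanonical class of a variety of Fano type is big, so Propositions \ref{cones} and \ref{logFano} prove Theorem \ref{main2}.

\begin{Example}
The range $2g+2m-2\leq d<2m(g-1)$ is non-empty exactly when $(m-1)(g-2)\geq 2$. For instance, let $C\subset\P^{12}$ be any linearly normal smooth curve of genus $4$ and degree $16$, so that $d=10$. Blow up $C$ and then the strict transform of its variety of secant lines. The result is a smooth rational Mori dream space of Picard rank three, with
$$\Eff(X_2)=\langle E_1,\ E_2,\ 5H-4E_1-3E_2\rangle .$$
Its anticanonical class $13H-10E_1-8E_2$ lies outside this cone.
\end{Example}

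\begin{thebibliography}{BCHM10}

\bibitem[BHK15]{BHK15} H. B\"aker, J. Hausen, S. Keicher, \textit{On Chow quotients of torus actions}, Michigan Math. J. \textbf{64} (2015), 451--473.

\bibitem[Be92]{Be92} A. Bertram, \textit{Moduli of rank-2 vector bundles, theta divisors, and the geometry of curves in projective space}, J. Differential Geom. \textbf{35} (1992), 429--469.

\bibitem[Be97]{Be97} A. Bertram, \textit{Stable pairs and log flips}, Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 1, Amer. Math. Soc., 1997, 185--201.

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. D. Hacon, J. McKernan, \textit{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Br07]{Br07} M. Brion, \textit{The total coordinate ring of a wonderful variety}, J. Algebra \textbf{313} (2007), 61--99.

\bibitem[DN89]{DN89} J.-M. Drezet, M. S. Narasimhan, \textit{Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques}, Invent. Math. \textbf{97} (1989), 53--94.

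\bibitem[EKS88]{EKS88} D. Eisenbud, J. Koh, M. Stillman, \textit{Determinantal equations for curves of high degree}, Amer. J. Math. \textbf{110} (1988), 513--539.

\bibitem[HK00]{HK00} Y. Hu, S. Keel, \textit{Mori dream spaces and GIT}, Michigan Math. J. \textbf{48} (2000), 331--348.

\bibitem[Ra82]{Ra82} M. Raynaud, \textit{Sections des fibr\'es vectoriels sur une courbe}, Bull. Soc. Math. France \textbf{110} (1982), 103--125.

\bibitem[Th94]{Th94} M. Thaddeus, \textit{Stable pairs, linear systems and the Verlinde formula}, Invent. Math. \textbf{117} (1994), 317--353.

\end{thebibliography}

\end{document}
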